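\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{defi}[tw]{Definition}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{ques}[tw]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Basic Hodge numbers of Killing foliations]{Invariance of basic Hodge numbers under deformations of transversely K\"ahler Killing foliations}
\author{Claude}
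\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the basic Hodge numbers are constant in every smooth family of transversely K\"ahler Killing foliations on a compact manifold. The leaves may vary and have any dimension. This extends Ra\'zny's theorem on Sasakian manifolds to all transversely K\"ahler foliations of simply connected manifolds, to all those given by isometric group actions, and to all homologically orientable transversely K\"ahler flows. For general homologically orientable foliations we show that a jump is impossible if the fundamental group is virtually nilpotent, and that a jump forces the Molino sheaves to have non-unipotent monodromy with all eigenvalues arbitrarily close to $1$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the basic Dolbeault cohomology of a transversely K\"ahler foliation which is deformed together with its leaves. Goertsches, Nozawa and T\"oben \cite{GNT} showed that the basic Hodge numbers of a Sasakian manifold are unchanged by deformations of types I and II. Ra\'zny \cite[Theorem 1.1]{R1} proved the same for all smooth families of Sasakian structures, and asked whether this extends to homologically orientable transversely K\"ahler foliations \cite[Question 1.2]{R1}. Positive answers are known when the foliation is fixed (\cite[Corollary 5.3]{R1}, see also \cite{RZ}) and for $\mathcal S$- and $\mathcal C$-manifolds \cite{R2}. In these results either the basic de Rham complex does not change, or the basic Betti numbers are determined by the topology of the manifold. The method has recently been applied to toric foliations of compact Lie groups in \cite{Ba}.

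Our main theorem needs no such information. Recall that a Riemannian foliation is \emph{Killing} if its Molino sheaf has trivial monodromy. The characteristic foliations of Sasakian, $\mathcal S$- and $\mathcal C$-manifolds are examples.

\begin{tw}\label{main}
In a smooth family $\{(\F_s,J_s,g_s)\}_{s\in[0,1]}$ of transversely K\"ahler Killing foliations on a compact manifold, every basic Hodge number $h^{p,q}(\F_s)$ is independent of $s$.
\end{tw}

The K\"ahler condition is essential even for the basic Betti numbers, which can jump in families of Killing flows by an example of Nozawa \cite[Example 5.1]{CT}. Theorem \ref{main} is a special case of the following statement about sequences.

\begin{tw}\label{general}
Let $\F_i$ and $\F$ be homologically orientable transversely K\"ahler foliations of a compact connected manifold $M$, with $(\F_i,J_i,g_i)\to(\F,J,g)$ in the $C^\infty$ topology. Assume one of the following.
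\begin{enumerate}
\item[(a)] There is $\tau>0$ such that, for every $i$, each monodromy transformation of the Molino sheaf of $\F_i$ whose eigenvalues all lie within $\tau$ of $1$ is unipotent.
\item[(b)] The group $\pi_1(M)$ is virtually nilpotent.
\end{enumerate}
Then $h^{p,q}(\F_i)=h^{p,q}(\F)$ for all $p,q$ and all large $i$.
\end{tw}

\begin{cor}\label{cases}
The basic Hodge numbers are constant in a smooth family of transversely K\"ahler foliations $\F_s$ of a compact connected manifold $M$ in each of these cases:
\begin{enumerate}
\item $M$ is simply connected;
\item each $\F_s$ consists of the orbits of a connected Lie group of isometries of some metric on $M$;
\item the $\F_s$ are homologically orientable and one-dimensional;
\item the $\F_s$ are homologically orientable and $\pi_1(M)$ is virtually nilpotent.
\end{enumerate}
\end{cor}

As in \cite{R1}, semicontinuity reduces the problem to the basic Betti numbers (Section 3). The rest of the proof has two independent parts. Theorem \ref{symm} equips the members of a convergent sequence with sheaves of holomorphic Killing fields which converge and have one common quotient. Theorem \ref{formula} computes the basic Betti numbers from such a quotient when the sheaf is nilpotent. It takes the place of the topological invariance of basic Betti numbers used in the Sasakian case. We combine the two in Section 6.

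The first part adapts ideas from the theory of collapsing: the passage to the frame bundle \cite{Fu,CFG}, and the correction of an approximate Maurer--Cartan form by an elliptic equation \cite{Ru,GMR}. The second uses the Hodge theory of Corlette and Simpson \cite{Co,Si} and the Blanchard--Deligne degeneration argument \cite{De}. The phenomena it has to control are analogous to the sources of small eigenvalues described by Lott \cite{Lo}.

The example in Section 7 shows that Theorem \ref{general} fails if both hypotheses are dropped, and that (a) cannot be replaced by finiteness of each monodromy group. We do not know how far (b) can be weakened.

\begin{ques}
Does Theorem \ref{general} hold when $\pi_1(M)$ is polycyclic?
\end{ques}

\section{Preliminaries}
\subsection{Foliations}
Throughout, $M$ is compact, connected and without boundary, and $\F$ has codimension $2n$. A tensor is \emph{basic} if it comes locally from the space of plaques. A \emph{transverse field} is a basic section of $N\F=TM/T\F$. It is represented by vector fields whose flows preserve $\F$.

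For a transverse K\"ahler structure we regard $g$ and $\omega=g(J\cdot,\cdot)$ as tensors on $M$ with kernel $T\F$. Smoothness of a family and convergence of a sequence refer to these tensors, the codimension being fixed. Convergence is in $C^\infty$ unless stated otherwise. By Ehresmann's theorem nothing is lost by fixing $M$.

A \emph{local system} $V$ is a real flat vector bundle, and $v\in V$ denotes a local parallel section. We call $V$ \emph{orthogonal} if it has a parallel metric.

Put $K=U(n)$ and $\fe=\R^{2n}\oplus\fk$, with a $K$-invariant inner product and an orthonormal basis $(e_a)$ whose first $2n$ vectors span $\R^{2n}$. The foliation lifts to a foliation $\F^\#$ of the bundle $P$ of unitary transverse frames. The solder form and the Levi-Civita connection together give a basic equivariant form $\theta:TP\to\fe$ with kernel $T\F^\#$, the \emph{Cartan form}.

By Molino's theory \cite{Mo}, the leaf closures of $\F^\#$ are the fibres of a fibration. The germs of transverse fields on $P$ which commute with all global transverse fields form a local system of Lie algebras, spanning the directions of the leaf closures. It descends to the \emph{Molino sheaf} $\fa$ on $M$.

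\begin{defi}
The foliation is Killing if $\fa$ is a trivial local system. It is homologically orientable if $H^{2n}(M/\F)\ne0$.
\end{defi}

Foliations by the orbits of a connected Lie group of isometries are Killing \cite{Mo}. Transversely oriented Killing foliations are homologically orientable \cite{Se}. An oriented, homologically orientable Riemannian flow is isometric \cite{MS}, and therefore Killing.

If $\F$ is homologically orientable, then by \cite{Ma} there is a form $\chi$ of degree $\dim\F$, positive on the leaves, such that $d\chi$ vanishes whenever $\dim\F$ of its arguments are tangent to $\F$. It has values in the orientation bundle of $T\F$. The functional $\alpha\mapsto\int\alpha\wedge\chi$ satisfies Stokes' theorem for basic forms, and we use it for all $L^2$ products of basic forms.

By a \emph{K\"ahler submanifold} we mean a compact connected submanifold which is a union of leaves and is transversely complex. Since $\chi$ restricts to it, it is again homologically orientable.

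\subsection{Basic Hodge theory with coefficients}
Let $E$ be a local system with a basic metric. Write its flat connection as $d=D+\Psi$, where $D$ is metric and $\Psi$ is a basic $1$-form with values in symmetric endomorphisms. The metric is \emph{harmonic} if $D^*\Psi=0$. This is the Euler--Lagrange equation of $\int|\Psi|^2$. Let $\flat:E\to E^*$ be given by the metric, and put $L=\omega\wedge\cdot$.

\begin{tw}\label{hodge}
Let $\F$ be homologically orientable and transversely K\"ahler, and let $E$ carry a harmonic basic metric.
\begin{enumerate}
\item $D^{0,1}$ is a transversely holomorphic structure on $E\otimes\C$, for which $\Theta=\Psi^{1,0}$ is holomorphic.
\item Each class in $H^k(M/\F;E)$ has a unique harmonic representative. The Laplacian commutes with $L$, so the hard Lefschetz theorem holds. For trivial coefficients, harmonic forms split by type and $b_k=\sum_{p+q=k}h^{p,q}$.
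\item A basic $E$-valued $1$-form $\alpha$ is harmonic if and only if $\alpha$ and $(\alpha\circ J)^\flat$ are closed.
\item If $E$ is orthogonal, then $\Psi=0$.
\end{enumerate}
\end{tw}

Parts (1) and (2) are the results of \cite{Co} and \cite[\S\S1--2]{Si}. Their proofs use only local identities, Stokes' theorem and the Hodge decomposition, which for basic forms is due to El Kacimi-Alaoui \cite{EK}; compare \cite{BK}. For (3), note that $*\alpha^\flat$ is a constant multiple of $L^{n-1}(\alpha\circ J)^\flat$, and that $L^{n-1}$ is injective on $1$-forms and commutes with the Laplacian. For (4), let $H$ be the matrix of the metric in flat frames which are orthonormal for a parallel metric. Harmonicity gives $\dv\operatorname{grad}\tr H=\sum_e\tr(\partial_eH\,H^{-1}\partial_eH)$, and integration gives $dH=0$.

By (1) and (3), harmonic metrics and harmonic $1$-forms remain harmonic on K\"ahler submanifolds.

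\section{Reduction to the basic Betti numbers}
The following extends the semicontinuity argument of \cite{GNT,R1} to leaves of any dimension.

\begin{prop}\label{usc}
Let $(\F_i,J_i,g_i)\to(\F,J,g)$ be homologically orientable transversely K\"ahler foliations. Suppose that on some finite Galois cover of $M$ the lifts of $\F_i$ and $\F$ have the same basic Betti numbers. Then $h^{p,q}(\F_i)=h^{p,q}(\F)$ for large $i$.
\end{prop}
\begin{proof}
Work on the cover. The basic harmonic forms of $\F_i$ are the sections of $\bigwedge N^*\F_i$ with $d\alpha=0$ and $d{*_i}\alpha=0$, where $*_i$ is the transverse star. This system has injective symbol. Indeed, if a covector $\eta$ is non-zero on $T\F_i$, then $\eta\wedge\alpha=0$ already gives $\alpha=0$. For transverse $\eta$ it is the usual symbol of $(d,d^*)$.

After the normal bundles are identified by orthogonal projection, the systems converge, so their elliptic estimates are uniform. Hence orthonormal families of harmonic $(p,q)$-forms of $\F_i$ subconverge to such families for $\F$. Apply this separately to the forms invariant under the deck group and to those with zero average under it. For large $i$, none of these spaces has larger dimension than its counterpart for $\F$. The sums of the dimensions agree, so each dimension agrees.
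\end{proof}

\section{Symmetries of a convergent sequence of foliations}
\subsection{Symmetry structures}
Let $P\to M$ be a principal $K$-bundle with a $K$-invariant foliation $\F^\#$ whose leaves cover those of $\F$.

\begin{defi}
A symmetry structure consists of
\begin{itemize}
\item an equivariant submersion $\pi:P\to W$ onto a compact $K$-manifold, with connected fibres and constant on the leaves;
\item an equivariant basic form $\theta:TP\to\fe$ with kernel $T\F^\#$, which takes the value $\zeta$ on the fundamental field of each $\zeta\in\fk$,
\end{itemize}
such that the coefficients of $d\theta$ and $d\pi$ in the coframe $\theta$ are constant on the fibres of $\pi$. A basic tensor on $P$ or on $M$ is invariant if its coefficients have the same property.
\end{defi}

Here the $\R^{2n}$-part of $\theta$ identifies $P$ with a bundle of transverse frames. Let $X_a$ be the transverse fields dual to $\theta$, and put $X_y=\sum y_aX_a$ for $y\in\fe$. The definition says that
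$$c_{ab}=\theta([X_a,X_b])\qquad\text{and}\qquad\rho(e_a)=d\pi(X_a)$$
are functions and vector fields on $W$. Put $\fv=\ker(\rho:W\times\fe\to TW)$.

The bundle $\pi^*\fv$ consists of the transverse vectors tangent to the fibres. Give it the Bott connection along the leaves, and put $\nabla_{X_a}Y=[X_a,Y]$. This connection is flat because $Yc_{ab}=0$. Its parallel sections form a local system $\fg$ of Lie algebras, which contains $\fa$. They preserve $\theta$ and commute with the fundamental fields, so they are the natural lifts of transverse fields on $M$. Thus $\fg$ descends to $M$, and a basic tensor is invariant exactly when $\fg$ annihilates it. If $p\in P$ lies over $x\in M$ and $w=\pi(p)$, then $\theta_p$ identifies
\begin{equation}\label{isotropy}
\{v\in\fg: v(x)=0\}\cong\fv_w\cap\fk=\fk_w,
\end{equation}
where $\fk_w$ is the isotropy algebra of $w$.

On a fibre $P_w$ the form $\theta$ is a Maurer--Cartan form for the Lie algebra $(\fv_w,c(w))$. Let $G$ be the corresponding simply connected group. The theory of Lie foliations \cite{Mo} gives a developing fibration $\widetilde{P_w}\to G$ and a holonomy group $\Gamma\subset G$, which is a quotient of $\pi_1(P_w)$. Its closure $\overline\Gamma$ is cocompact and has Lie algebra $\fa$. Basic forms on $P_w$ correspond to forms on $G$ invariant under left translation by $\overline\Gamma$. The sections of $\fg$ correspond to right-invariant fields, so the monodromy of $\fg$ along $P_w$ is $\Ad\Gamma$.

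Let $A$ be the average over the fibres of any fibration of $P$, taken with respect to a smooth positive density on $P$. For a projectable vector field $X$, integration by parts gives
\begin{equation}\label{comm}
X(Af)=A(Xf)+A\big((f-Af)\dv X\big).
\end{equation}

\begin{lem}\label{average}
Let $\F$ be homologically orientable, with a symmetry structure. For a suitable $K$-invariant density, averaging the coefficients of basic forms over the fibres of $\pi$ commutes with $d$. This also holds for coefficients in a local system pulled back from $W$.
\end{lem}
\begin{proof}
Take the density $|\theta^1\wedge\dots\wedge\theta^{\dim\fe}\wedge\chi|$. Represent $X_a$ by a vector field for which $\iota_{X_a}\chi$ vanishes on the leaves. Then so does $\mathcal L_{X_a}\chi$, and $\dv X_a=-\sum_bc_{ab}^b$ is a function on $W$. By \eqref{comm} the average commutes with each $X_a$. On basic forms $d$ is built from the $X_a$ and the $c_{ab}$.
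\end{proof}

\subsection{Construction of the symmetries}
\begin{tw}\label{symm}
Let $(\F_i,J_i,g_i)\to(\F,J,g)$ be homologically orientable transversely K\"ahler foliations. After passing to a subsequence and moving its members by diffeomorphisms of $M$, there are a map $\pi:P\to W$ and forms $\theta_i\to\theta$ with the following properties.
\begin{enumerate}
\item $(\pi,\theta)$ is a symmetry structure for $\F$, and $J$ and $g$ are invariant.
\item $(\pi,\theta_i)$ is a symmetry structure for $\F_i$. The tensor $J_i$ is invariant and admits an invariant transverse K\"ahler metric.
\item Any two points of a fibre of $\pi$ are joined in that fibre by a path of $\theta_i$-length at most $\varepsilon_i$, where $\varepsilon_i\to0$.
\end{enumerate}
\end{tw}

Identify the unitary frame bundles with one principal bundle $P$, in such a way that the Cartan forms converge. Call them $\theta_i\to\theta$ for now; we shall correct $\theta_i$ later. Fix a $K$-invariant Riemannian metric on $P$. We use it for averages, for the Sobolev norms $\|\cdot\|_k$, and to represent the dual fields $X^i_a\to X_a$ by vector fields orthogonal to the leaves. Let $\delta_i(p,q)$ be the infimum of the $\theta_i$-lengths of paths from $p$ to $q$.

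\begin{lem}\label{quotient}
After passing to a subsequence and applying equivariant diffeomorphisms of $P$ which tend to the identity, there is an equivariant submersion $\pi:P\to W$ with connected fibres, constant on the leaves of $\F^\#$ and of every $\F_i^\#$, whose fibres have $\delta_i$-diameter tending uniformly to $0$.
\end{lem}
\begin{proof}
The $\delta_i$ are uniformly Lipschitz, so a subsequence converges uniformly to a $K$-invariant pseudodistance $\delta$. Consider the classes of the relation $\delta=0$. They are unions of leaves of $\F^\#$. They are connected, because a Hausdorff limit of paths whose $\theta_i$-lengths tend to $0$ lies in one class.

For $|y|\le1$, the time-one map $\phi^i_y$ of $X^i_y$ preserves $\ker\theta_i$ and has bounded derivative. It is therefore Lipschitz for $\delta_i$, uniformly in $i$. Hence the limit $\phi_y$ permutes the classes.

Let $\mathcal A$ be the algebra of smooth functions constant on the classes. If $f$ is continuous and constant on the classes, and $\kappa$ is a bump function on $\fe$ with small support, then $p\mapsto\int f(\phi_y(p))\kappa(y)\,dy$ belongs to $\mathcal A$. It is smooth because $y\mapsto\phi_y(p)$ parametrizes a local transversal. Taking $f=\delta(q,\cdot)$ shows that $\mathcal A$ separates the classes.

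The maps $\phi_y$ and the flows tangent to $\F^\#$ preserve $\mathcal A$ and generate a transitive group. So the differentials of the functions in $\mathcal A$ span a subbundle of $T^*P$, and the classes are the leaves of its annihilator. Functions in $\mathcal A$ give charts on the Hausdorff space $W$ of classes. Thus $W$ is a compact $K$-manifold and the projection $\pi$ is a submersion.

It remains to make $\pi$ basic for $\F_i^\#$. Let $B_i$ be the average over the leaf closures of $\F_i^\#$. Repeated use of \eqref{comm} with the fields $X_a^i$ shows that the $B_i$ are uniformly bounded on each $C^k$. Embed $W$ equivariantly in a Euclidean space. Since $\delta_i$ vanishes on leaf closures, $B_i\pi\to\pi$ uniformly, and hence in $C^\infty$. Nearest point projection to $W$ gives equivariant $\F_i^\#$-basic maps $\pi_i\to\pi$. Lifting horizontally the short geodesic from $\pi(p)$ to $\pi_i(p)$ gives equivariant diffeomorphisms $\psi_i\to\mathrm{id}$ with $\pi\psi_i=\pi_i$. Push the $i$-th structure forward by $\psi_i$. We still have $\delta_i\to\delta$.
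\end{proof}

Let $A$ now be the average over the fibres of $\pi$, and write $f^\perp=f-Af$. This makes sense for sections of Euclidean bundles with connection pulled back from $W$, and all sections below are of this kind. A basic section bounded in $C^1$ is Lipschitz for $\delta_i$. Therefore
\begin{equation}\label{small}
f_i^\perp\to0\text{ uniformly if the $f_i$ are $\F_i^\#$-basic and bounded in }C^1.
\end{equation}
Applied to the coefficients of $d\theta_i$ and $d\pi$, this proves Theorem \ref{symm}(1). We also have
\begin{equation}\label{poincare}
\|f\|_0\le o(1)\|f\|_1\quad\text{for $\F_i^\#$-basic $f$ with }Af=0,
\end{equation}
as $i\to\infty$. Otherwise a sequence of such $f_i$ converges in $L^2$ to some $f\neq0$ with $Af=0$. As the $B_i$ are orthogonal projections fixing $f_i$, we get $B_if\to f$. But $(B_if)^\perp\to0$ in $L^2$ by \eqref{small} and density of smooth sections, a contradiction.

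\begin{lem}\label{analysis}
Let $X_a^i\to X_a$ be $\pi$-projectable vector fields which represent frames of transverse fields of $\F_i^\#$.
\begin{enumerate}
\item Let $f_i\to f$ be $\F_i^\#$-basic sections with
$$\Big(\sum_aT_i^a(f_i)X^i_af_i+S_i(f_i)\Big)^\perp=0,$$
where $T^a_i\to T^a$ and $S_i\to S$ are smooth fibrewise maps defined over $W$. If $\sum\eta_aT^a(f)$ is injective for all $\eta\neq0$, then $f_i^\perp=0$ for large $i$.
\item Let $\Phi_i(u)=\varphi_i(p,u,X^i_au,X^i_aX^i_bu)$ map $C^2$-small sections of a bundle to sections of the same bundle. Suppose that the $\varphi_i$ are smooth, $\F_i^\#$-basic in $p$, and convergent. Suppose that the limit has linearization $\sum\ell^{ab}X_aX_b+\sum\ell^aX_a+\ell$ at $0$, with $\sum\ell^{ab}\eta_a\eta_b$ positive definite for $\eta\ne0$. Then for large $i$ there are smooth basic sections $u_i\to0$ with $\Phi_i(u_i)^\perp=0$. They are $K$-equivariant if the $\Phi_i$ are.
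\end{enumerate}
\end{lem}
\begin{proof}
Leafwise derivatives vanish on basic sections. After adjoining them, the operators below are elliptic on the fixed manifold $P$ and have convergent coefficients. So all estimates are uniform in $i$.

(1) Write $f_i=\bar f+r$ with $\bar f=Af_i$. The expression in brackets is the sum of a section over $W$, of $\sum T_i^a(\bar f)X_a^ir$, and of a term bounded pointwise by $C|r|$. By \eqref{comm}, $\|A(X^i_ar)\|_0\le C\|r\|_0$. Thus $\|\sum T_i^a(\bar f)X^i_ar\|_0\le C\|r\|_0$. Ellipticity gives $\|r\|_1\le C\|r\|_0$, and \eqref{poincare} gives $r=0$.

(2) By \eqref{small}, the coefficients $\ell^{ab},\ell^a,\ell$ are defined over $W$. Let $Q_i$ be the operator with these coefficients and the fields $X_a^i$. Let $\mathcal B^k_i$ be the space of basic $H^k$ sections with zero average. G\aa rding's inequality and \eqref{poincare} give
$$-\langle Q_iu,u\rangle\ge C^{-1}\|u\|_1^2\qquad(u\in\mathcal B_i^2,\ i\text{ large}).$$
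By \eqref{comm}, the commutator $[A,Q_i]$ is bounded from $H^{k+1}$ to $H^k$.

Basic sections are sections over the compact manifold of leaf closures, on which $Q_i$ is elliptic. The Lax--Milgram lemma and elliptic regularity on that manifold show that $Q_i^\perp:u\mapsto(Q_iu)^\perp$ is an isomorphism $\mathcal B_i^{k+2}\to\mathcal B_i^k$. Its inverse is uniformly bounded, by the last inequality and the estimate $\|u\|_{k+2}\le C_k(\|Q_i^\perp u\|_k+\|u\|_{k+1})$.

By \eqref{small}, $\Phi_i(0)^\perp\to0$ in every norm. Fix $k>\dim P$. For large $i$, the map $u\mapsto u-(Q_i^\perp)^{-1}\Phi_i(u)^\perp$ is a contraction of a ball of fixed small radius in $\mathcal B_i^{k+2}$, and its fixed point $u_i$ tends to $0$. Uniqueness gives equivariance, and also shows that $u_i\to0$ for every $k$.

Finally, the estimate $\|u\|_2\le C\|(D\Phi_i(u_i)u)^\perp\|_0$ holds on $\mathcal B^2_i$ for large $i$. The fields $X_a^i$ preserve basic sections and commute with $A$ up to order zero. The usual argument with difference quotients along these fields therefore shows that $u_i$ is smooth.
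\end{proof}

\begin{proof}[Proof of Theorem \ref{symm}]
\emph{Correction of the coframe.} Let $\rho$ and $\fv$ belong to the limit structure, and let $\sigma$ be the right inverse of $\rho$ with image $\fv^\perp$. Replace $\theta_i$ by $\theta_i+\sigma(d\pi-\rho\theta_i)$. Then $\rho\theta_i=d\pi$, and still $\theta_i\to\theta$.

For a small basic section $u$ of $\pi^*\mathrm{Hom}(\fe,\fv)$ consider the coframe $(1+u)\theta_i$. Denote its dual fields by $X_a'$ and its structure functions by $c'_{ab}$. The field $X'_a$ projects to $\rho(e_a)$. Hence
$$c'_{ab}=R_{ab}+\sigma[\rho(e_a),\rho(e_b)]$$
with $R_{ab}$ taking values in $\fv$. Write $u_a=u(e_a)$ and put
$$f=\sum_aX'_au_a,\qquad \Phi_i(u)_b=-\sum_aX_a'R_{ab}+X'_bf.$$
The leading linear term of $R_{ab}$ is $X_bu_a-X_au_b$, so the linearization has symbol $|\eta|^2$. Lemma \ref{analysis}(2) gives equivariant solutions of $\Phi_i(u)^\perp=0$ which tend to $0$.

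This equation and the $\fv$-component of the Jacobi identity for the $X_a'$ form a system for $(R,f)$ as in Lemma \ref{analysis}(1). Its symbol
$$(R,f)\mapsto(-\iota_\eta R+\eta f,\ \eta\wedge R)$$
is injective: contraction of the first entry with $\eta$ gives $f=0$, and then $R=0$. Therefore $c'$ is a function on $W$.

Let $y$ be the value of the new coframe on the fundamental field of $\zeta\in\fk$. Equivariance and Cartan's formula give $X'_ay=c'(y,e_a)-\zeta\cdot e_a$. By Lemma \ref{analysis}(1), $y$ is a function on $W$. Compose the coframe with the equivariant map $W\to GL(\fe)$ which fixes $\R^{2n}$ and sends each such $y$ to $\zeta$. We obtain symmetry structures $\theta_i\to\theta$, and from now on $X_a^i$ denotes their dual fields.

\emph{Correction of the complex structure.} Extend the $g_i$ to convergent bundle-like metrics. For a $C^1$-small transverse field $\xi$, taken orthogonal to the leaves, $x\mapsto\exp_x\xi(x)$ is a diffeomorphism preserving $\F_i$. Regard $\xi$ as an equivariant function $P\to\R^{2n}$. Let $j(\xi):P\to\mathrm{End}(\R^{2n})$ be the matrix, with respect to $\theta_i$, of the pull-back of $J_i$ by this diffeomorphism. It is a smooth function of $p$, $\xi$ and the $X_a^i\xi$ with $a\le2n$, basic in $p$. We use the same expression for non-equivariant $\xi$.

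In the limit, $j(0)$ is the standard structure $j_0$, and the linearization of $j$ has symbol
$$\sum_{a\le2n}\eta_aI_a\xi:=[j_0,\xi\otimes\eta].$$
It is injective for $0\neq\eta\in\R^{2n}$, since no endomorphism of rank one commutes with $j_0$. So Lemma \ref{analysis}(2) applies to
$$\Phi_i(\xi)=\sum_{a\le2n}I_a^{T}X^i_aj(\xi)+\sum_{a>2n}(X^i_a+e_a)^2\xi .$$
It gives equivariant solutions $\xi_i\to0$. The second sum vanishes on them.

The function $j=j(\xi_i)$ satisfies
$$\Big(\sum_{a\le2n}I_a^TX_a^ij\Big)^\perp=0,\qquad X^i_aj+[e_a,j]=0\ \ (a>2n),\qquad jX^i_aj+(X^i_aj)j=0,$$
and its Nijenhuis tensor vanishes. All coefficients of this system are defined over $W$. Suppose that $r$ lies in the kernel of its symbol at $j_0$ and $\eta\neq0$. If $\eta$ has a non-zero $\fk$-component, the second equation gives $r=0$. Otherwise the third equation says that $r$ is a $(0,1)$-form with values in $\C^n$, and the Nijenhuis equation says that $\eta^{0,1}\wedge r=0$. Then $r$ lies in the image of $\sum\eta_aI_a$, and the first equation gives $r=0$. By Lemma \ref{analysis}(1), $j$ is a function on $W$.

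Pull back $(J_i,g_i)$ by the diffeomorphism defined by $\xi_i$. Now $J_i$ is invariant. By Lemma \ref{average}, the average of $\omega_i$ is an invariant closed positive $(1,1)$-form. This proves (2).

\emph{Size of the fibres.} For small $y\in\sigma(T_wW)$ and $q\in P_w$, the map $(y,q)\mapsto\phi^i_y(q)$ trivializes $\pi$ over a neighbourhood of $w$ of uniform size. The resulting retraction onto $P_w$ sends leaves to leaves and has uniformly bounded derivative. Paths of small $\theta_i$-length which start in $P_w$ stay in its domain. So (3) follows from Lemma \ref{quotient}.
\end{proof}

\section{Basic Betti numbers in the presence of nilpotent symmetries}
In this section $\F$ is a homologically orientable transversely K\"ahler foliation with a symmetry structure, $J$ and $g$ are invariant, and $\fg$ is nilpotent.

Call a local system $E$ on $M$ \emph{admissible} if its pull-back to $P$ is trivial on the fibres of $\pi$. It then descends to a flat equivariant bundle on $W$. We write $\mathcal P(E)=\sum_kt^k\dim H_K^k(W;E)$ for the Poincar\'e series of its equivariant cohomology.

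\begin{tw}\label{formula}
There is an orthogonal local subsystem $\fm\subset\fg$ which contains all the isotropy algebras \eqref{isotropy} and coincides with those of largest dimension. The quotient $\fu=\fg/\fm$ is semisimple, both $\fm$ and $\fu$ are admissible, and
$$\sum_kb_k(\F)\,t^k=\sum_{k,l}t^k(-t^2)^l\,\mathcal P\big({\textstyle\bigwedge^k}\fu^*\otimes{\textstyle\bigwedge^l}\fm^*\big).$$
\end{tw}

We first pass to invariant forms.

\begin{lem}\label{invariant}
\begin{enumerate}
\item Local subsystems of $\fg$ are ideals. Semisimple subquotients of $\fg$ are admissible, and $\fg$ acts trivially on them.
\item Invariant forms compute $H^\bullet(M/\F)$.
\item A semisimple admissible $E$ has an invariant harmonic metric, and Theorem \ref{hodge}(2) holds for the cohomology $H_{inv}(E)$ of invariant $E$-valued forms.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image of $\pi_1(P_w)$ in $\pi_1(M)$ is normal and acts on $\fg$ through the unipotent group $\Ad\Gamma$. It therefore acts trivially on semisimple subquotients. Since $\overline\Gamma$ is cocompact in the nilpotent group $G$, the group $\Gamma$ is Zariski dense. This gives the other assertions.

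(2) The basic complex of $P_w$ is the Chevalley--Eilenberg complex of $\fv_w$ with coefficients in $C^\infty(\overline\Gamma\backslash G)$, and invariant forms correspond to constants. By (1), $\fa$ is an ideal, so $\overline\Gamma\backslash G$ is a compact nilmanifold with Lie algebra $\fv_w/\fa$. On the second pages of the Hochschild--Serre spectral sequences the inclusion induces
$$H(\fv_w/\fa;H(\fa))\longrightarrow H\big(\fv_w/\fa;H(\fa)\otimes C^\infty(\overline\Gamma\backslash G)\big).$$
The module $H(\fa)$ is an iterated extension of trivial modules. So this map is an isomorphism by Nomizu's theorem \cite{No} and the five lemma.

The flows of the $X_y$ trivialize $\pi$ over small balls and preserve $\F^\#$ and $\fg$. The radial homotopy then reduces both complexes over a ball to those of a fibre. Both are complexes of fine sheaves on $W$, so the inclusion is a quasi-isomorphism on $P$. Both contain a connection form for $K$, so by Cartan's theorem \cite[Chapters 4--6]{GS} the same holds for their $K$-basic subcomplexes.

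(3) We may assume that $E$ is irreducible. The invariant transverse metric $g+|\theta_\fk|^2$ on $P$ induces a metric on $W$. Together with $\chi$ it gives a density on $P$, which we push forward to $W$. Choose a warped product metric on $W\times S^1$ whose volume pushes forward to the same density.

By Corlette's theorem \cite{Co}, $E$ has a harmonic metric on $W\times S^1$, unique up to a constant factor. It is therefore invariant under $K\times S^1$, and defines an invariant metric over $M$. For invariant metrics the two energies agree up to a constant factor. Since $D^*\Psi$ is itself invariant, it vanishes. Finally, the averaging of Lemma \ref{average} commutes with $d$, $*$, $\flat$ and $L$, which gives the last assertion.
\end{proof}

Suppose that a local system $V$ acts by holomorphic Killing transverse fields. Then $v\mapsto\iota_v\omega$ is a closed $V^*$-valued $1$-form, denoted $\iota\omega$. A \emph{moment map} is a basic section $\mu$ of $V^*$ with $d\mu=\iota\omega$. For any metric on $V$, with orthonormal basis $(v_k)$ at a point, and any $V^*$-valued $1$-form $\alpha$,
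\begin{equation}\label{pairing}
\langle\alpha,\iota\omega\rangle=\sum_k\alpha(Jv_k)(v_k).
\end{equation}

\begin{lem}\label{maximum}
Let $Z$ be a K\"ahler submanifold. Let $U$ be a local system on $Z$ with a parallel metric, acting on $Z$ by commuting holomorphic Killing fields with moment map $\mu$. Then each component $Z'$ of the set where $|\mu|$ is maximal is a K\"ahler submanifold on which $U$ vanishes. If a basic covariant tensor on $Z$ is preserved by all $Jv$, $v\in U$, and pulls back to zero on $Z'$, then it vanishes near $Z'$.
\end{lem}
\begin{proof}
Work in a local transversal at $x\in Z'$. Let $v\in U$ be dual to $\mu(x)$. The function $\mu(v)$ has gradient $Jv$. It is at most $|v|^2$, with equality exactly where $\mu=v^\flat$. So $v(x)=0$.

Near $x$ the zero set $Y$ of $v$ is a connected complex submanifold. On it $\mu(v)$ is constant, and hence $\mu=v^\flat$. Every $v'\in U$ commutes with $v$ and so is tangent to $Y$. As $\iota_{v'}\omega=d\mu(v')$ pulls back to zero on $Y$, we get $v'=0$ on $Y$. In particular $U$ vanishes at every maximum of $|\mu|$. Thus $Z'=Y$ near $x$.

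The function $\mu(v)$ has a normally non-degenerate maximum along $Y$. So near $x$ the flow of $Jv$ converges to a retraction onto $Y$. The flow is holomorphic, so its derivatives converge too. A tensor preserved by the flow therefore equals its pull-back by the retraction.
\end{proof}

If $\beta$ is a closed invariant $1$-form with values in an admissible $E$, then $v\mapsto\beta(v)$ is a morphism of local systems $\fg\to E$, by Cartan's formula. Define $\fm$ as the common kernel of these morphisms for all semisimple admissible $E$. It contains every isotropy algebra.

Finitely many forms suffice to define $\fm$. Take their direct sum and project its coefficients onto the image of $\fg$. This shows that $\fu=\fg/\fm$ is semisimple, and that there is a closed invariant $\fu$-valued form $\beta$ with
\begin{equation}\label{beta}
\beta(v)=v\bmod\fm\qquad(v\in\fg).
\end{equation}
By Theorem \ref{hodge}(3), every invariant harmonic $1$-form $\alpha$ with semisimple admissible coefficients satisfies
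\begin{equation}\label{kill}
\alpha(v)=\alpha(Jv)=0\qquad(v\in\fm).
\end{equation}

The next statement is the main step. For a single Killing field on a compact K\"ahler manifold, it is the classical fact that a field annihilated by all harmonic $1$-forms is Hamiltonian.

\begin{prop}\label{hamiltonian}
The local system $\fm$ is orthogonal, has an invariant moment map, and vanishes at some point of $M$.
\end{prop}
\begin{proof}
Let $\fh$ be the largest orthogonal subsystem of $\fm$, and fix a parallel metric on it. It is central and admissible by Lemma \ref{invariant}(1). By \eqref{pairing} and \eqref{kill}, its form $\iota\omega$ is orthogonal to the invariant harmonic forms. So $\fh$ has an invariant moment map $\mu$. Let $Z$ be a component of the maximum set of $|\mu|$. Then $\fh$ vanishes on $Z$, and $\fg$ is tangent to $Z$. It suffices to prove that $\fh=\fm$.

Suppose not. Choose $\fh\subset\widetilde V\subset\fm$ with $V=\widetilde V/\fh$ irreducible. By Lemma \ref{invariant}(1), $V$ is admissible and acts on $Z$ by commuting fields. Give $V^*$ an invariant harmonic metric, with forms $\Psi$ and $\Theta$. We shall show that $\widetilde V$ is orthogonal.

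\emph{Step 1: $\Psi(Jv)=0$ on $M$ for $v\in\widetilde V$.} Invariance of the metric means $\Psi(v)=0$. Hence
$$q(v):=\tr\Psi(Jv)^2=-4\tr\Theta(v)^2$$
is a real holomorphic function, and so is locally constant. Thus $q$ is a parallel semidefinite form on $\widetilde V$. It vanishes on $\fh$, as we see on $Z$, and so descends to $V$. By irreducibility it is zero or definite. If it were definite, $V$ would be orthogonal and Theorem \ref{hodge}(4) would give $\Psi=0$. So $q=0$. In flat frames the metric is therefore constant along $Jv$, and $\mathcal L_{Jv}\Psi=0$.

\emph{Step 2: $V$ has a moment map on $Z$.} The ideals $\fh$ and $\widetilde V$ are pull-backs of subbundles of $\fv$. An equivariant splitting over $W$ gives a splitting $\sigma:V\to\widetilde V$. Then $\lambda=d\sigma$ is a closed invariant $1$-form with values in $V^*\otimes\fh$. Changing $\sigma$ by an invariant section of $V^*\otimes\fh$, we make $\lambda$ harmonic. The invariant $V^*$-valued form
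$$\gamma=(\iota\omega)\circ\sigma+\mu\circ\lambda$$
is closed, since its two terms have differentials $-d\mu\wedge\lambda$ and $d\mu\wedge\lambda$. Write $\gamma=\gamma_0+d\nu$ with $\gamma_0$ invariant and harmonic. On $Z$ we obtain
$$\iota\omega=\alpha+d\nu,\qquad\alpha=\gamma_0-\mu\circ\lambda.$$
The section $\mu$ is parallel on $Z$, so $\alpha$ is harmonic on $Z$. Thus $\alpha$ is $L^2$-orthogonal to $d\nu$. By \eqref{pairing} and \eqref{kill} it is also orthogonal to $\iota\omega$. Hence $\alpha=0$, and $\nu$ is a moment map on $Z$.

\emph{Step 3: $\widetilde V$ vanishes on a K\"ahler submanifold $Z'\subset Z$.} All forms in this step are pulled back to $Z$. Harmonicity of the metric gives
$$\dv\langle\Psi\nu,\nu\rangle=2\langle\Psi\nu,D\nu\rangle=2\langle\Psi\nu,\iota\omega\rangle-2|\Psi\nu|^2=-2|\Psi\nu|^2,$$
where the last equality uses \eqref{pairing} and Step 1. Integration gives $\Psi\nu=0$. Differentiating along $Jv$, we find that $\Psi$ annihilates $d\nu(Jv)=g(v,\cdot)\in V^*$.

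Let $U$ be the quotient of $V|_Z$ which acts faithfully on $Z$. Its isotropy is trivial on the dense set where the orbit dimension is locally constant. Indeed, suppose that $v$ vanishes at such a point. Its linearization is skew, takes values in the tangent space of the orbit, and annihilates that space by commutativity. So the linearization is zero, and $v=0$.

On this dense set the elements $g(v,\cdot)$ span $U^*\subset V^*$. Therefore $\Psi$ vanishes on $U^*$. It follows that the metric of $U^*$ and the orthogonal projection onto $U^*$ are parallel. The projection of $\nu$ is a moment map for $U$, and Lemma \ref{maximum} provides $Z'$.

\emph{Step 4: $\widetilde V$ is orthogonal on $M$.} The covariant derivative of a Killing field is parallel along its zero set, and it determines the field. So $|\nabla v|^2$ is a parallel metric on $\widetilde V|_{Z'}$. By Theorem \ref{hodge}(4), $\Psi$ pulls back to zero on $Z'$.

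By Step 1 we can apply Lemma \ref{maximum} to $(Z,U)$ and the tensor $\tr(\Psi\otimes\Psi)$. It shows that the pull-back of $\Psi$ to $Z$ vanishes on an open set. As $\Theta$ is holomorphic, it vanishes on all of $Z$. The same argument for $(M,\fh)$ gives $\Psi=0$ on $M$. So the metric of $V$ is parallel.

Over $Z'$ the extension $\widetilde V$ splits, so there $\lambda$ is both exact and harmonic, and hence zero. By \eqref{kill}, $\mathcal L_{Jv}\lambda=0$ for $v\in\widetilde V$. The coefficients of $\lambda$ now carry a parallel metric, so $\lambda^{1,0}$ is holomorphic by Theorem \ref{hodge}(3). The same two applications of Lemma \ref{maximum}, to the symmetric $2$-tensor $\langle\lambda,\lambda\rangle$, give $\lambda=0$ on $M$.

Thus $\widetilde V\cong\fh\oplus V$ is orthogonal, contrary to the choice of $\fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Only the formula remains. For an orthogonal admissible $E$, let $p(E)$ be the Poincar\'e polynomial of $H_{inv}(E)$. Let $C(E)$ be the complex of invariant forms on $M$ with values in $E\otimes S^\bullet\fm^*$, where $\fm^*$ has degree $2$. Its differential is $d-\iota$, with $\iota=\sum_k v_k^*\otimes\iota_{v_k}$ for a basis of $\fm$. We compute its cohomology in two ways.

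The filtration by polynomial degree gives a spectral sequence with first page $\bigoplus_jH_{inv}(E\otimes S^j\fm^*)$. Its differentials $d_r$ lower the degree of forms. They commute with $L$, because $\omega+\mu$ is closed for $d-\iota$. Suppose that the differentials before $d_r$ vanish, and let $\alpha$ be a primitive class of degree $k$. Then $L^{n-k+1}d_r\alpha=0$, and $L^{n-k+1}$ is injective in degrees below $k$. So $d_r\alpha=0$, and the sequence degenerates, as in \cite{De}.

On the other hand, by Cartan's theorem $C(E)$ has the same cohomology as the $K$-equivariant Cartan complex of the analogous complex on $P$. There $\fm$ acts without isotropy. So $\iota$ is a Koszul differential, whose cohomology consists of the invariant $E$-valued forms annihilated by contraction with $\fm$. The form $\beta$ of \eqref{beta} identifies these with forms on $W$ with values in $E\otimes\bigwedge^\bullet\fu^*$. Since $\beta$ is closed and pulled back from $M$, this identification respects the Cartan differentials. Hence
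$$\sum_jt^{2j}p(E\otimes S^j\fm^*)=\sum_kt^k\,\mathcal P\big(E\otimes{\textstyle\bigwedge^k}\fu^*\big).$$
Take $E=\bigwedge^l\fm^*$, multiply by $(-t^2)^l$, and sum over $l$. For $j+l>0$ fixed, the Koszul complex with terms $\bigwedge^l\fm^*\otimes S^j\fm^*$ is exact, and it splits because its terms are orthogonal. So the left side reduces to $p(\R)$. Lemma \ref{invariant}(2) finishes the proof.
\end{proof}

\section{Invariance of basic Hodge numbers}
The hypotheses of Theorem \ref{general} enter only through the following lemma. Its proof is a form of the Zassenhaus commutator argument.

\begin{lem}\label{nilpotent}
In the situation of Theorem \ref{symm}, assume that (a) of Theorem \ref{general} holds or that $\pi_1(M)$ is nilpotent. Then the sheaves $\fg_i$ are nilpotent for large $i$, and so is the limit sheaf $\fg$.
\end{lem}
\begin{proof}
Fix a fibre $P_w$ and consider the groups $\Gamma_i\subset G_i$. The brackets are uniformly bounded for the inner products induced from $\fe$. By Theorem \ref{symm}(3), $\Gamma_i$ is $\varepsilon_i$-dense in $G_i$ for the left-invariant metric.

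Consider any simply connected $G$ with these bounds on bracket and dimension. There is a uniform $r>0$ such that $\exp$ is uniformly bi-Lipschitz on the ball of radius $2r$, and such that for $|y|,|z|\le r$ the commutator of $\exp y$ and $\exp z$ has logarithm of norm at most $\frac12\min(|y|,|z|)$. For injectivity, note that small elements with equal exponentials have the same adjoint action, and that the connected centre of $G$ is a vector group. If $\Gamma\subset G$ is an $\varepsilon$-dense subgroup, then
$$S=\{y:|y|\le r,\ \exp y\in\Gamma\}$$
is $O(\varepsilon)$-dense in the ball. So it spans the Lie algebra once $\varepsilon$ is below a uniform bound.

We claim that $G$ is then nilpotent if $\Gamma$ is discrete or nilpotent. Choose $z\in S\setminus\{0\}$ of least norm in the first case. In the second case choose it with $\exp z$ as deep as possible in the lower central series of $\Gamma$. Then $\exp z$ commutes with $\exp S$, so $[S,z]=0$ and $z$ is central. The quotient $G/\exp(\R z)$ satisfies the same bounds. The image of $\Gamma$ is $\varepsilon$-dense, and it is again discrete or nilpotent; in the first case this is because $\Gamma\cap\exp(\R z)$ is cocompact in $\exp(\R z)$. The claim follows by induction on the dimension.

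Suppose that $\pi_1(M)$ is nilpotent. The group $\pi_1(P)$ is a central extension of it, and $\pi_1(P_w)$ is a central extension of a subgroup of $\pi_1(P)$. So $\Gamma_i$ is nilpotent and the claim applies.

Suppose that (a) holds. The Lie algebra $\fa_i$ of $\overline\Gamma_i$ is preserved by $\ad y$ for $y\in S$, so it is an ideal. The image of $\overline\Gamma_i$ in the corresponding quotient of $G_i$ is discrete. By the claim this quotient is nilpotent.

Decrease $r$, independently of $i$, so that the eigenvalues of $\Ad(\exp y)$ lie within $\tau$ of $1$ for $|y|\le r$. By (a), $\ad y|_{\fa_i}$ is nilpotent for $y\in S$. So the polynomials $\tr(\ad y|_{\fa_i})^k$, $1\le k\le\dim\fa_i$, vanish on an $O(\varepsilon_i)$-dense subset of a fixed ball. Their degrees are bounded, so they vanish identically for large $i$. Thus every $\ad y$ is nilpotent, and Engel's theorem applies.

Finally, nilpotency is a closed condition on brackets in a fixed dimension.
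\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
It is enough to show that every subsequence has a further subsequence along which the conclusion holds. By Proposition \ref{usc} we need only compare basic Betti numbers, and in case (b) we may assume that $\pi_1(M)$ is nilpotent. Apply Theorem \ref{symm} and Lemma \ref{nilpotent}. Then Theorem \ref{formula} applies to $\F$ and to the $\F_i$, with one and the same $K$-manifold $W$. It remains to show that $\fm_i\cong\fm$ and $\fu_i\cong\fu$ for large $i$.

Choose $p\in P$ such that $\fk_w$, $w=\pi(p)$, has largest dimension. By \eqref{isotropy} and Theorem \ref{formula}, the fibres of $\fm_i$ and $\fm$ at $p$ all equal $\fk_w\subset\fe$. Since $\theta_i\to\theta$, the monodromy representations of $\fg_i$ converge to that of $\fg$. So the characters of $\fm_i$ and $\fu_i$ converge pointwise to those of $\fm$ and $\fu$.

These characters lie in a finite set. A non-zero element of $(\fg_i/[\fg_i,\fg_i])^*$ gives a closed $1$-form without zeros on the compact fibre $P_w$, and such a form is not exact. This embeds $(\fg_i/[\fg_i,\fg_i])^*$ in the local system $H^1(P_w;\R)$ over $W$. The embedding is parallel, since transport on both sides is induced by the flows of the $X_y^i$. The quotients of the lower central series of $\fg_i$ are quotients of tensor powers of $\fg_i/[\fg_i,\fg_i]$. Hence every composition factor of $\fg_i$ occurs in the fixed representation $\bigoplus_{k\le\dim\fe}H_1(P_w;\R)^{\otimes k}$.

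The characters are therefore eventually equal to their limits. A semisimple real representation is determined by its character, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cases}]
Transversely K\"ahler Killing foliations are homologically orientable and satisfy (a). By Theorem \ref{general}, applied to sequences $s_i\to s$ on each component of the manifold, $h^{p,q}(\F_s)$ is locally constant. This proves Theorem \ref{main} and cases (1) and (2). In case (3) the foliations are Killing on the orientation cover of $M$, and Proposition \ref{usc} brings the conclusion back to $M$. Case (4) follows from Theorem \ref{general}(b).
\end{proof}

\section{Example}
We show that a hypothesis such as (a) or (b) is needed. Let $\Lambda=\mathbb Z[i]$ and $T=\C/\Lambda$. Choose a smooth function $\varphi$ on $S^2$ which equals $0$ near the south pole and $1$ near the north pole. Let $M_0$ be the quotient of $\C\times\C\times S^2$ by the action
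$$(z,w,x)\mapsto(z+\lambda,\ w+\varphi(x)\lambda+\lambda',\ x),\qquad\lambda,\lambda'\in\Lambda.$$
The coordinate $z$ makes $M_0$ a bundle over $T$, which is a product near each pole. Setting $w=0$ at the two poles gives two sections with neighbourhoods $T\times B^4$. Remove smaller such neighbourhoods and glue the two boundaries by a map which is the identity on $T$. The result is a closed connected $6$-manifold $M$ fibred over $T$.

Let $\kappa$ be a smooth function on $T\times S^2$ supported near the two points $(0,\text{pole})$ and equal to the local coordinate $w$ on the balls $B^4$. For $|u|=1$ put
$$f_u=z+(u-1)\big(\varphi(x)z-w+\kappa(w,x)\big).$$
The action changes $f_u$ by constants, and $f_u$ is a submersion for $u$ close to $1$. Up to constants it equals $z$ near one section and $uz$ near the other. So its local branches define a smooth family of foliations $\F_u$ of $M$, with transition maps $\zeta\mapsto u^k\zeta+b$. These foliations are transversely flat and K\"ahler.

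The fibration $M\to T$ has a section, obtained by taking the south pole and a constant $w$ away from $0$. So $[\omega_1]\ne0$ in $H^2(M;\R)$, and the same holds for $[\omega_u]$ when $u$ is close to $1$. Hence these foliations are homologically orientable.

The leaf space of $\F_1$ is $T$, so $h^{1,0}(\F_1)=1$. For $u\ne1$, a basic holomorphic $1$-form is locally $h\,df_u$, with $|h|$ globally defined. By the maximum principle $h$ is locally constant. A loop through the gluing region multiplies it by $u^{\pm1}$, so $h=0$. Thus $h^{1,0}(\F_u)=0$.

Let $u\ne1$ be a root of unity close to $1$. The holonomy group contains the translations by all $(u-1)^k\Lambda$, so its closure is $\C\rtimes\langle u\rangle$. The Molino sheaf then consists of the translations, and its monodromy group is the finite group $\langle u\rangle$. Letting $u\to1$ through roots of unity shows that finite monodromy is not enough in Theorem \ref{general}, and that $\tau$ in (a) must be independent of $i$.

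\end{document}
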